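\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[square,numbers]{natbib}
\allowdisplaybreaks

\newtheorem*{theorem}{Theorem 1}
\newtheorem*{corollary}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\area}{\operatorname{area}}

\begin{document}
\title{Short Closed Geodesics on Spheres, Planes and Cylinders of Finite Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $l(M)$ be the infimum of the lengths of the closed geodesics on a complete Riemannian surface $M$ of finite area $A$. We prove that $l(M)\leq 2\sqrt{2A}$ when $M$ is compact or has one end. This halves the bound $4\sqrt{2A}$, due to R.~Rotman for the sphere and to I.~Beach and R.~Rotman for the plane. When $M$ has at least two ends we prove that $l(M)\leq\sqrt{6A}$, which improves their bound $2\sqrt{2A}$ for the cylinder.
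\end{abstract}

\section{Introduction}

This paper concerns the inequality $l(M)\leq C\sqrt{A}$ between the area $A$ of a complete Riemannian surface $M$ and the infimum $l(M)$ of the lengths of its closed geodesics. We lower the constant $C$ for the sphere, the plane and the cylinder. These are the surfaces on which a closed geodesic cannot in general be found by minimizing length in a homotopy class.

The existence of a closed geodesic on the sphere goes back to G.~D.~Birkhoff. On non-compact surfaces of finite area it was proved by G.~Thorbergsson \cite{thorbergsson} when there are at least three ends, and by V.~Bangert \cite{bangert} in the remaining cases. The first universal bound covering the sphere and the plane was that of C.~B.~Croke \cite{croke}, with $C=31$. For the sphere, this was reduced by A.~Nabutovsky and R.~Rotman \cite{nr}, by S.~Sabourau \cite{sabourau}, and then by Rotman \cite{rotman}, who reached $C=4\sqrt2$ in 2006. I.~Beach and Rotman \cite{br} obtained the same constant for the plane, and $2\sqrt2$ for the cylinder. A.~Jabbour and Sabourau \cite{js} then found the optimal constants for spheres with three and four punctures. To our knowledge, the constants for spheres with at most two punctures have not been improved since (cf.\ the introductions of \cite{js,beach}).

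Here we obtain $C=2\sqrt2$ for the sphere and the plane, and $C=\sqrt6$ for the cylinder. Several ingredients are familiar. Distance circles and convex ends were used in \cite{croke}, and pairs of loops were used in \cite{calabicao,nr,sabourau,br}. The shortening of flowers in the presence of convex ends appears in \cite{clnr}. L.~Guth \cite{guth} also found short closed geodesics by cutting a sphere along distance circles and geodesic segments. What we add is an estimate for the cost of passing from one distance circle to another, in which only the \emph{longest} boundary curve is charged, together with an integration of this estimate over all length thresholds. The model for it comes from planar graph theory: the separator theorems of Lipton and Tarjan \cite{lt} and of Djidjev and Venkatesan \cite{dv}, and the bound of Gu and Tamaki \cite{gt} for branchwidth in terms of cylindrical minors (see also \cite{cames}). The invariant of short loops that we use plays the role of a tangle in the sense of Robertson and Seymour \cite{rs}.

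Our constants are presumably not optimal. Calabi and Croke conjectured that the best constant for the sphere is $12^{1/4}$ (see \cite{croke}), and the same value is conjectured in \cite{br} for the plane and the cylinder. We do not prove these conjectures.

\section{Results}

Surfaces are connected, smooth and without boundary, and closed geodesics are non-constant. We write $L(\gamma)$ for the length of a path $\gamma$ and $\bar\gamma$ for its reverse. Paths are concatenated from left to right.

\begin{defin}
A surface has $n$ ends if it is obtained from a closed surface by deleting $n$ points.
\end{defin}

Two known results dispose of most topological types. By Hebda \cite{hebda} and Burago and Zalgaller \cite{bz}, a closed surface of area $A$ other than the sphere contains a non-contractible loop of length at most $\sqrt{2A}$. By \cite[Theorem 1.1]{js}, a complete metric of area $A$ on a sphere with $n\geq3$ punctures satisfies $l(M)\leq 12^{1/4}\sqrt A$. The new cases of the following theorem are therefore the sphere, the plane and the cylinder.

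\begin{theorem}
Let $M$ be a complete Riemannian surface with $n$ ends and finite area $A$.
\begin{enumerate}
\item If $n\leq1$, then $l(M)\leq 2\sqrt{2A}$.
\item If $n\geq2$, then $l(M)\leq \sqrt{6A}$.
\end{enumerate}
\end{theorem}

The constants $C$ compare as follows. The conjectured value is that of the Calabi--Croke sphere, which is the double of a flat equilateral triangle.
\begin{center}
\begin{tabular}{lccc}
 & previous bound & Theorem 1 & conjecture\\ \hline
sphere, plane & $5.656\ldots$ & $2.828\ldots$ & $1.861\ldots$\\
cylinder & $2.828\ldots$ & $2.449\ldots$ & $1.861\ldots$
\end{tabular}
\end{center}

The proof is easiest to describe for a sphere on which all closed geodesics are longer than $\Lambda$. Every loop shorter than $\Lambda$ can then be contracted through such loops. The number of times that the contraction passes over a fixed point $p$ is well defined modulo two, and we call it the parity of the loop. Small circles about $p$ have parity one, while a circle of very large radius is empty and has parity zero. We will show that two circles about $p$ of length at most $\lambda$ and of different parities have radii differing by at least $(\Lambda-\lambda)/4$. The co-area formula then gives
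\[
A\geq\int_0^\Lambda\frac{\Lambda-\lambda}{4}\,d\lambda=\frac{\Lambda^2}{8}.
\]
On a cylinder the radii also differ by at least $\Lambda/2-\lambda$, and this raises the right-hand side to $\Lambda^2/6$.

Section \ref{seccap} replaces the plane and the cylinder by spheres. The parity is constructed in Sections \ref{secflow} and \ref{secparity}. The two estimates for distance circles are proved in Section \ref{seccircles}, and they are integrated in Section \ref{secmain}.

\subsection{Capping the Ends}
\label{seccap}

The first lemma is known (cf.\ \cite{bangert,croke,br}). We include a proof for completeness.

\begin{lemma}
\label{convexend}
Let $M$ be complete and of finite area, with $l(M)>0$. Let $U\cong S^1\times[0,\infty)$ be a closed neighbourhood of an end. Then $U$ contains a closed neighbourhood $V$ of that end which is bounded by a simple geodesic loop whose angle, measured in $V$, is at most $\pi$.
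\end{lemma}

\begin{proof}
Let $\rho$ be the distance to $\partial U$, and call a loop in $U$ essential if it is not contractible in $U$. By compactness, there is some $m\in(0,l(M))$ such that no essential loop shorter than $m$ meets $\{\rho\leq1\}$. Since the area is finite, the co-area formula applied to a smooth approximation of $\rho$ provides an essential loop shorter than $m$. Choose $R$ so large that this loop meets the compact set $K=\{x\in U\mid\rho(x)\leq R\}$.

Let $\gamma$ be a shortest essential loop meeting $K$, and let $x\in\gamma\cap K$. Then $L(\gamma)<m$, so $\gamma$ avoids $\partial U$. Being a shortest essential loop based at $x$, it is a simple geodesic loop, and it cuts off a neighbourhood $V$ of the end. If $\gamma$ met $K$ at a second point, then it would also be smooth at $x$, contradicting $m<l(M)$.

A minimizing segment $\sigma$ from $x$ to $\partial U$ lies in $K$. It therefore meets $\gamma$ only at $x$, and otherwise lies outside $V$. If the angle of $V$ at $x$ exceeded $\pi$, cutting across the corner outside $V$ would give a shorter essential loop that still meets $\sigma\subset K$. This is impossible.
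\end{proof}

\begin{defin}
Let $\Lambda>0$ and $n\in\{0,1,2\}$. A Riemannian $2$-sphere $S$ with disjoint closed disks $V_1,\dots,V_n$ is called $\Lambda$-admissible if the following hold.
\begin{enumerate}
\item Each $V_i$ is bounded by a simple geodesic loop whose angle, measured in $V_i$, is at most $\pi$.
\item Each $V_i$ contains a point $p_i$ with $d(p_i,\partial V_i)>\Lambda$.
\item Every closed geodesic of length at most $\Lambda$ lies in the interior of some $V_i$.
\end{enumerate}
\end{defin}

\begin{lemma}
\label{capping}
Let $M$ be a sphere with $n\leq2$ punctures, equipped with a complete metric of finite area $A$. If $0<\Lambda<l(M)$ and $A'>A$, then there is a $\Lambda$-admissible sphere with $n$ disks and area less than $A'$.
\end{lemma}

\begin{proof}
For $n=0$ take $M$ itself. Otherwise choose disjoint neighbourhoods of the ends as in Lemma \ref{convexend}, and let $K$ be the closure of their complement. Cut off each end along a smooth curve at distance greater than $2\Lambda$ from $K$, and glue in a disk. Extend the metric smoothly over the new disks. After multiplying it on these disks by a positive function that is small outside a thin collar, we may assume that their total area is less than $A'-A$.

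Let $V_i$ be the capped ends, and choose each $p_i$ in the corresponding new disk. The first two conditions are clear. A closed geodesic of length at most $\Lambda$ that met $K$ would lie in the unchanged part of the surface, and so would be a closed geodesic of $M$. This proves the third condition.
\end{proof}

\subsection{Shortening Flowers}
\label{secflow}

From here until Section \ref{secmain}, we fix a $\Lambda$-admissible sphere $S$. Choose $r\in(0,\Lambda)$ smaller than the convexity radius of $S$. By the angle condition, we may take $r$ so small that the minimizing segment between two points of $V_i$ at distance less than $r$ lies in $V_i$.

Identify $S$ with the unit sphere in $\bR^3$ by a homeomorphism under which each $V_i$ has Euclidean diameter less than $1$. Choose $\epsilon\in(0,r)$ so that every closed metric ball of radius $\epsilon$ in $S$ also has Euclidean diameter less than $1$. We refer to these balls and to the $V_i$ as \emph{cells}.

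A loop $\gamma$ that lies in a cell bounds a singular disk, its \emph{cone}, obtained by radially projecting the straight segments from $\gamma(0)$ to the points of $\gamma$. The cone depends continuously on $\gamma$. Both the cone and the cell lie in the open hemisphere centred at $\gamma(0)$. Hence the cone is homotopic, relative to its boundary, to any disk that $\gamma$ bounds in the cell.

\begin{defin}
A flower consists of one or two loops $[0,1]\to S$, called petals, with a common base point. Its length is the sum of their lengths. A flower is terminal if it is shorter than $\epsilon$ or is contained in some $V_i$. A family of flowers is short if it is continuous in the uniform topology and the supremum of its lengths is less than $\Lambda$.
\end{defin}

Every terminal flower lies in a cell. The next lemma rests on the observation, used in \cite{calabicao,nr}, that on a surface a stationary flower with two petals consists of closed geodesics.

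\begin{lemma}
\label{flow}
Let $F_s$, $s\in[0,1]$, be a short family of flowers. Then there is a short family $F_{s,t}$, $(s,t)\in[0,1]^2$, such that $F_{s,0}=F_s$ and every $F_{s,1}$ is terminal. Moreover, if $s\in\{0,1\}$ and $F_s$ is terminal, then $F_{s,t}$ is terminal for all $t$.
\end{lemma}

\begin{proof}
We first pass to polygons. Choose a partition of $[0,1]$ so fine that every petal in the family maps each subinterval to a set of diameter less than $r$. On each subinterval, replace a growing initial arc by the minimizing segment with the same endpoints. This deforms the petals continuously to geodesic polygons. Next, deform their parametrizations to those of constant speed. Finally, fix an integer $k>\Lambda^2/r^2$ and repeat the first step with the partition $\{j/k\}$. These deformations do not increase length, and they keep a flower in $V_i$ if it starts there.

Each flower is now described by its vertices $x^a_j$, where $a$ labels the petals, $j\in\bZ/k\bZ$, and $x_0^a=x_0$ is the base point. Define
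\[
E_a=k\sum_j d(x^a_j,x^a_{j+1})^2 .
\]
For the polygons just constructed, $\sqrt{E_a}$ is at most the length of the original petal. For any polygon, $\sqrt{E_a}$ is at least its own length.

Given $\eta\in(0,\epsilon/2)$, choose a smooth function $\chi\geq0$ with $\chi(0)>0$, $\chi'>-1$, and $\chi(E)=0$ for $E\geq\eta^2$. Set
\[
\psi(E)=\sqrt{E+\chi(E)},\qquad \Phi=\sum_a\psi(E_a).
\]
Then $\psi$ is smooth on $[0,\infty)$, $\psi'>0$, and $\sqrt E\leq\psi(E)\leq\max\{\sqrt E,\eta\}$. Take $\eta$ so small that $\Phi<\Lambda$ on our family. We also arrange that $\Phi<\epsilon$ at each $s\in\{0,1\}$ for which $L(F_s)<\epsilon$. On the compact set $\{\Phi\leq\Lambda\}$ in the space of vertices, all sides have length at most $\Lambda/\sqrt k<r$. Thus $\Phi$ is smooth near this set, and the negative gradient flow of $\Phi$ on it exists for all positive time.

Let $\mathcal T$ be the open subset of $\{\Phi<\Lambda\}$ on which either $\Phi<\epsilon$, or all vertices lie in the interior of a single $V_i$. Its members are terminal. We claim that it contains every critical point with $\Phi<\Lambda$. At a vertex $x$, the vector $-\nabla\Phi$ is the sum of the vectors
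\begin{equation}
\label{gradient}
2k\,\psi'(E_a)\exp_x^{-1}(y)
\end{equation}
over the sides $xy$ at $x$, where $a$ is the petal containing the side. So at a critical point each petal is a geodesic loop of constant speed. If all petals are constant, then $\Phi\leq2\eta<\epsilon$. A non-constant petal is longer than $r>\eta$, so for such a petal the vectors \eqref{gradient} have unit length. It follows that the unit vectors at $x_0$ pointing into the non-constant petals add up to zero.

If there is one non-constant petal, it is therefore a closed geodesic. If there are two, then $v_1+v_1'=-(v_2+v_2')$, where $v_a,v_a'$ are the unit vectors belonging to petal $a$. When this vector is zero, both petals are closed geodesics. Otherwise $\{v_2,v_2'\}=\{-v_1,-v_1'\}$, because two unit vectors in a plane are determined by their sum when it is non-zero. In that case the petals, suitably oriented, join to form a closed geodesic. In every case, admissibility places the flower in the interior of some $V_i$. This proves the claim.

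Next we check that $\mathcal T$ is forward invariant. Suppose that all vertices lie in $V_i$. Then each vector \eqref{gradient} belongs to the tangent cone of $V_i$ at $x$, and this cone is convex. A smooth vector field that lies in the tangent cone of a closed set at each of its points leaves that set forward invariant \cite{brezis}. So the flow preserves the condition that all vertices lie in $V_i$. The time-$t$ maps are open, so they also preserve the condition that all vertices lie in its interior. The condition $\Phi<\epsilon$ is clearly preserved.

Every trajectory accumulates at a critical point, and therefore enters $\mathcal T$ and stays there. By compactness, the whole family lies in $\mathcal T$ at some common time. Running the flow until then completes the deformation. It is short because length is bounded by $\Phi$. The last assertion follows from the invariance properties just established and our choice of $\eta$.
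\end{proof}

\subsection{The Parity of a Short Loop}
\label{secparity}

Let $p=p_1$ if $n\geq1$, and let $p$ be any point of $S$ if $n=0$. A loop is \emph{short} if its length is less than $\Lambda$.

\begin{lemma}
\label{parity}
There is a function $w$ from the short loops in $S\setminus\{p\}$ to $\bZ_2$ with the following properties.
\begin{enumerate}
\item We have $w(\bar\gamma)=w(\gamma)$, and $w$ is constant on each short family $\gamma_s$, $s\in[0,1]$, of loops in $S\setminus\{p\}$.
\item If $\alpha,\beta$ have a common base point and $L(\alpha)+L(\beta)<\Lambda$, then $w(\alpha\beta)=w(\alpha)+w(\beta)$.
\item Every sufficiently small metric circle about $p$ has $w=1$. Every loop $\gamma$ with $L(\gamma)<\min\{\epsilon,d(p,\gamma)\}$ has $w=0$.
\item If $n=2$ and $\gamma$ is a short contractible loop in the cylinder $S\setminus\{p_1,p_2\}$, then $w(\gamma)=0$.
\end{enumerate}
\end{lemma}

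\begin{proof}
By Lemma \ref{flow}, applied to a constant family, $\gamma$ is joined to a terminal loop by a short family of loops in $S$. This family and the cone of the terminal loop form a singular disk with boundary $\gamma$. Define $w(\gamma)$ to be the class of this disk in
\[
H_2(S,S\setminus\{p\};\bZ_2)=\bZ_2.
\]

Two choices of family combine into a short family $F_s$ joining two terminal loops. Adding the cones at its ends gives a map $f\colon S^2\to S$, whose degree modulo two is the difference of the two classes. Apply Lemma \ref{flow} to $F_s$. The end loops remain terminal, so their cones follow the deformation continuously. Hence $f$ is homotopic to the map formed by the loops $F_{s,1}$ and the cones of $F_{0,1}$ and $F_{1,1}$. The cones of all the loops $F_{s,1}$ extend this map to a $3$-ball. So $f$ has degree zero, and $w$ is well defined.

The first property follows, since a homotopy that avoids $p$ contributes nothing to the class. For the second, deform the flower $(\alpha,\beta)$ to a terminal flower by Lemma \ref{flow}. This gives short families starting at $\alpha$, at $\beta$ and at $\alpha\beta$. They end at terminal loops whose cones have the same apex. The resulting disk for $\alpha\beta$ consists of the disks for $\alpha$ and $\beta$ placed side by side, so the classes add.

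If $\gamma$ is terminal, then $w(\gamma)$ is the class of any disk that $\gamma$ bounds in a cell. This gives the third property.

For the last property, follow a short family from $\gamma$ to a terminal loop. Stop at the first loop contained in $V_1\cup V_2$, or at the end if there is none. Call the final loop $\gamma'$. Apart from possibly $\gamma$ itself, each loop encountered meets the closure of $S\setminus(V_1\cup V_2)$. Being short, it avoids $p_1$ and $p_2$. So $w(\gamma')=w(\gamma)$, and $\gamma'$ is contractible in the cylinder. If $\gamma'\subset V_1$, then it is contractible in $V_1\setminus\{p_1\}$, which is a deformation retract of the cylinder. Otherwise $\gamma'$ lies in $V_2$, or in a ball of radius $\epsilon$ centred outside $V_1$. In each case $\gamma'$ bounds a disk that lies in a cell and avoids $p$. Therefore $w(\gamma')=0$.
\end{proof}

By the first property, $w$ is unaffected by changing the parametrization or base point of a loop, and by deleting a subpath of the form $\sigma\bar\sigma$. We will make such changes without comment. Applying the second property to $a\bar b$ and $b\,\overline{a'}$ gives the rule that we use most often.

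\begin{corollary}[The theta rule]
Let $a,b,a'$ be paths in $S\setminus\{p\}$ with the same initial point and the same final point. If $L(a)+2L(b)+L(a')<\Lambda$, then
\[
w(a\bar b)+w(b\,\overline{a'})=w(a\,\overline{a'}).
\]
\end{corollary}

\subsection{Comparing Distance Circles}
\label{seccircles}

Let $u=d(p,\cdot)$ and $B_t=\{u\leq t\}$. Call $t>0$ \emph{regular} if $B_t$ is a compact surface whose boundary is $u^{-1}(t)$, and this boundary is a finite disjoint union of piecewise smooth simple closed curves. By a theorem of Hartman \cite{hartman} (see also \cite[Section 4.4]{sst}), almost every $t$ is regular. All small $t$ are regular, as are all $t>\max u$. When $n=2$, we exclude $u(p_2)$ from the regular values.

Since $B_t$ is connected, each of its boundary curves bounds a disk that meets $B_t$ only along that curve. We call this its \emph{outer disk}. If $t$ is regular and all components of $u^{-1}(t)$ are short, define
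\[
W(t)=\sum_{c\subset u^{-1}(t)}w(c)\in\bZ_2,
\]
where $c$ ranges over these components. Then $W(t)=1$ for small $t$, and $W(t)=0$ for $t>\max u$.

The following lemma is the main step. Its limiting case $\lambda=0$ corresponds to the bound $l(S)\leq4\operatorname{diam}(S)$ of \cite{nr,sabourau}.

\begin{lemma}
\label{crossing}
Let $s<t$ be regular values, and suppose that every component of $u^{-1}(s)$ and of $u^{-1}(t)$ has length at most $\lambda$. If $\lambda+4(t-s)<\Lambda$, then $W(s)=W(t)$.
\end{lemma}

\begin{proof}
Put $\tau=t-s$. Let $c$ be a component of $u^{-1}(s)$ with outer disk $D$, and let $R=D\cap B_t$. The boundary of $R$ consists of $c$ and the components of $u^{-1}(t)$ in $D$. Every component of $u^{-1}(t)$ lies in exactly one such disk $D$. So it is enough to show that the values of $w$ on the boundary curves of $R$ add up to zero. We do this by constructing a cocycle on $R$.

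Choose $\delta>0$ with
\[
\lambda+4\tau+4\delta<\Lambda,\qquad 3\delta<\min\{\epsilon,s\}.
\]
Triangulate $R$ using piecewise smooth edges of length at most $\delta$. Parametrize $c$ periodically by arc length. For $\theta,\theta'\in\bR$, write $c[\theta,\theta']$ for the path of length $|\theta'-\theta|$ traced as the parameter moves from $\theta$ to $\theta'$.

From each vertex $x$, follow a minimizing geodesic towards $p$ until it reaches level $s$. This gives a path $\sigma_x$ in $R$ of length $u(x)-s\leq\tau$. It ends at a point $c(\theta_x)$, where we take $\theta_x\in[0,L(c))$. For an edge $e$ from $x$ to $y$, define
\[
\gamma_e=\bar\sigma_x\,e\,\sigma_y\,c[\theta_y,\theta_x],\qquad \xi(e)=w(\gamma_e).
\]
The loop $\gamma_e$ has length at most $\lambda+2\tau+\delta$, so $\xi(e)$ is defined. It does not depend on the direction of $e$.

\medskip
\noindent\emph{Step 1: the sum of $\xi$ over the sides of a triangle is zero.}
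Name the vertices so that $\theta_x\leq\theta_y\leq\theta_z$, and denote the sides by $e_{xy},e_{yz},e_{xz}$. Consider the following paths from $y$ to $c(\theta_y)$:
\[
a=\bar e_{xy}\,\sigma_x\,c[\theta_x,\theta_y],\qquad b=\sigma_y,\qquad a'=e_{yz}\,\sigma_z\,c[\theta_z,\theta_y].
\]
Their two arcs of $c$ have total length $\theta_z-\theta_x\leq\lambda$. Hence $L(a)+2L(b)+L(a')\leq\lambda+4\tau+2\delta$, and the theta rule gives
\[
\xi(e_{xy})+\xi(e_{yz})=w\bigl(\bar\sigma_x\,e_{xy}\,e_{yz}\,\sigma_z\,c[\theta_z,\theta_x]\bigr).
\]
Now apply the rule to the paths $a=e_{xy}e_{yz}$, $b=e_{xz}$ and $a'=\sigma_x\,c[\theta_x,\theta_z]\,\bar\sigma_z$. Here $L(a)+2L(b)+L(a')\leq\lambda+2\tau+4\delta$. The boundary $a\bar b$ of the triangle has $w=0$ by Lemma \ref{parity}(3). So the right-hand side above equals $\xi(e_{xz})$.

Summing over all triangles, in which each interior edge occurs twice, we obtain
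\begin{equation}
\label{stokes}
\sum_{e\subset\partial R}\xi(e)=0.
\end{equation}

\medskip
\noindent\emph{Step 2: the sum of $\xi$ over the edges of $c$ is $w(c)$.}
The paths $\sigma_x$ are constant for $x\in c$. So $\gamma_e=e\bar e$ for every edge of $c$ except the one along which the parameter passes from below $L(c)$ back to $0$. For that edge, $\gamma_e$ is $c$ itself.

\medskip
\noindent\emph{Step 3: the sum of $\xi$ over the edges of any other boundary curve $c'$ is $w(c')$.}
List the vertices of $c'$ periodically as $x_j$, $j\in\bZ$, with $x_{j+k}=x_j$. Let $e_j$ be the edge from $x_j$ to $x_{j+1}$, and write $\sigma_j=\sigma_{x_j}$ and $\theta_j=\theta_{x_j}$.

Minimizing geodesics from $p$ to distinct points of $u^{-1}(t)$ meet only at $p$. Thus $\sigma_0,\dots,\sigma_{k-1}$ are disjoint arcs crossing the annulus between $c'$ and $c$, and they have the same cyclic order at both ends. After reversing the numbering if necessary, there is an increasing sequence of real numbers $\phi_j$ with
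\[
\phi_j\equiv\theta_j \pmod{L(c)},\qquad \phi_{j+k}=\phi_j+L(c).
\]
Consider the loops
\[
\eta_j=\bar\sigma_j\,e_j\,\sigma_{j+1}\,c[\phi_{j+1},\phi_j].
\]
We have $\eta_j=\gamma_{e_j}$ unless $(\phi_j,\phi_{j+1}]$ contains a multiple of $L(c)$. This exception occurs for exactly one $j$ in each period. For that $j$, the arcs $a=c[\phi_{j+1},\phi_j]$ and $a'=c[\theta_{j+1},\theta_j]$ are complementary in $c$. With $b=\bar\sigma_{j+1}\bar e_j\sigma_j$ we have $L(a)+2L(b)+L(a')\leq\lambda+4\tau+2\delta$. The theta rule then gives $w(\eta_j)+\xi(e_j)=w(c)$. Consequently,
\begin{equation}
\label{sectors}
\sum_{j=0}^{k-1}\xi(e_j)=w(c)+\sum_{j=0}^{k-1}w(\eta_j).
\end{equation}

To evaluate the last sum, we move from $c$ to $c'$ across the loops $\eta_j$ one at a time. The starting index is chosen as in the cycle lemma of \cite{dm}. Take real numbers $h_j$ with $h_{j+1}-h_j=L(e_j)$. The sequence $\phi_j/L(c)-h_j/L(c')$ is periodic, so we may shift the numbering to make it minimal at $j=0$. This does not affect \eqref{sectors}, and it gives
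\[
\frac{\phi_j-\phi_0}{L(c)}\ \geq\ \frac{h_j-h_0}{L(c')}=:\mu_j\in[0,1]\qquad(0\leq j\leq k).
\]
Hence the loops
\[
\beta_j=\bar\sigma_0\,e_0\cdots e_{j-1}\,\sigma_j\,c[\phi_j,\phi_k]\qquad(0\leq j\leq k)
\]
satisfy
\[
L(\beta_j)\leq2\tau+\mu_jL(c')+(1-\mu_j)L(c)\leq\lambda+2\tau.
\]
Note that $w(\beta_0)=w(c)$ and $w(\beta_k)=w(c')$.

For $0\leq j<k$, the loop $\beta_{j+1}$ is obtained from $\beta_j$ by replacing the subpath $a=\sigma_j\,c[\phi_j,\phi_{j+1}]$ with $b=e_j\sigma_{j+1}$. Let $a'$ be the reverse of the remainder of $\beta_j$. Then
\[
L(a)+2L(b)+L(a')\leq L(\beta_j)+2(\tau+\delta)<\Lambda,
\]
so $w(\eta_j)+w(\beta_{j+1})=w(\beta_j)$. Summing over $j$ gives $\sum_j w(\eta_j)=w(c)+w(c')$. With \eqref{sectors}, this proves Step 3.

\medskip
Substituting Steps 2 and 3 into \eqref{stokes} completes the proof.
\end{proof}

On the cylinder there is a second estimate, which is stronger for small $\lambda$. It is a version of the argument with two loops in \cite{br}.

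\begin{lemma}
\label{dumbbell}
Suppose that $n=2$. Let $s<t$ be regular values such that every component of $u^{-1}(s)$ and of $u^{-1}(t)$ has length at most $\lambda<\Lambda$. If $W(s)=1$ and $W(t)=0$, then $2\lambda+2(t-s)\geq\Lambda$.
\end{lemma}

\begin{proof}
A component of a regular level separates $p_1$ from $p_2$ exactly when its outer disk contains $p_2$. So there is one such component on each regular level below $u(p_2)$, and there is none above. By Lemma \ref{parity}(4), the other components contribute nothing to $W$. It follows that $s<u(p_2)$, and that the separating component $c$ of $u^{-1}(s)$ has $w(c)=1$.

If $t<u(p_2)$, let $c'$ be the separating component of $u^{-1}(t)$. Then $w(c')=W(t)=0$. If $t>u(p_2)$, let $c'$ be a circle about $p_2$ so small that it lies in the outer disk of $c$ and has $L(c')\leq\lambda$ and $w(c')=0$. In either case, part of a minimizing geodesic to $p_1$ gives a path $\sigma$ from $c'$ to $c$ that avoids $p_1$ and $p_2$ and has length at most $t-s$.

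Both $c$ and $c'$ generate the fundamental group of $S\setminus\{p_1,p_2\}$. We may therefore orient them so that $\gamma=c'\sigma c\,\bar\sigma$ is contractible in this cylinder. If $2\lambda+2(t-s)<\Lambda$, then $\gamma$ is short, and Lemma \ref{parity}(2) gives $w(\gamma)=w(c')+w(c)=1$. This contradicts Lemma \ref{parity}(4).
\end{proof}

\subsection{Main Theorem}
\label{secmain}

It remains to integrate the two estimates.

\begin{lemma}
\label{areabound}
A $\Lambda$-admissible sphere $S$ has area at least $\Lambda^2/8$. If $n=2$, then its area is at least $\Lambda^2/6$.
\end{lemma}

\begin{proof}
Let $\ell(t)$ be the total length of $u^{-1}(t)$, and let $m(\lambda)$ be the measure of $\{t>0\mid\ell(t)>\lambda\}$. Since $|\nabla u|=1$ almost everywhere, the co-area formula and Fubini's theorem give
\[
\area(S)=\int_0^\infty\ell(t)\,dt=\int_0^\infty m(\lambda)\,d\lambda.
\]

Fix $\lambda\in(0,\Lambda)$, and call a regular value $t$ good if $\ell(t)\leq\lambda$. The positive numbers that are not good form a set of measure $m(\lambda)$. All small values are good and have $W=1$, and all large values are good and have $W=0$. Let $s^*$ be the supremum of the good values with $W=1$.

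For any $\delta>0$, the interval $(s^*,s^*+m(\lambda)+\delta)$ contains a good value $t$, and necessarily $W(t)=0$. There is also a good value $s\in(s^*-\delta,s^*]$ with $W(s)=1$. By Lemma \ref{crossing},
\[
\Lambda\leq\lambda+4(t-s)\leq\lambda+4m(\lambda)+8\delta.
\]
Letting $\delta\to0$, we find that $m(\lambda)\geq(\Lambda-\lambda)/4$. Therefore
\[
\area(S)\geq\int_0^\Lambda\frac{\Lambda-\lambda}{4}\,d\lambda=\frac{\Lambda^2}{8}.
\]

If $n=2$, then Lemma \ref{dumbbell} applies to the same $s$ and $t$, and gives $m(\lambda)\geq\Lambda/2-\lambda$. Using this bound for $\lambda\leq\Lambda/3$, we obtain
\[
\area(S)\geq\int_0^{\Lambda/3}\Bigl(\frac\Lambda2-\lambda\Bigr)d\lambda+\int_{\Lambda/3}^{\Lambda}\frac{\Lambda-\lambda}{4}\,d\lambda
=\frac{\Lambda^2}{9}+\frac{\Lambda^2}{18}=\frac{\Lambda^2}{6}.\qedhere
\]
\end{proof}

\begin{theorem}
Let $M$ be a complete Riemannian surface with $n$ ends and finite area $A$.
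\begin{enumerate}
\item If $n\leq1$, then $l(M)\leq 2\sqrt{2A}$.
\item If $n\geq2$, then $l(M)\leq \sqrt{6A}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $M$ is a sphere with $n\leq2$ punctures. We may assume that $l(M)>0$. Take any $\Lambda\in(0,l(M))$ and $A'>A$. By Lemmas \ref{capping} and \ref{areabound}, we have $\Lambda^2\leq8A'$, and $\Lambda^2\leq6A'$ if $n=2$. Letting $\Lambda\to l(M)$ and $A'\to A$ proves both bounds.

If $M$ is a sphere with $n\geq3$ punctures, then $l(M)\leq12^{1/4}\sqrt A<\sqrt{6A}$ by \cite{js}.

Finally, suppose that filling in the punctures gives a closed surface other than the sphere. Fix $A'>A$, and choose disjoint cylindrical neighbourhoods $U_i$ of the ends. Cap each end as in Lemma \ref{capping}, at distance greater than $\sqrt{2A'}$ from $\partial U_i$, so that the resulting closed surface has area less than $A'$. By \cite{hebda,bz}, its shortest non-contractible loop has length at most $\sqrt{2A'}$. This loop cannot meet a cap, since it would then lie in the disk bounded by some $\partial U_i$. It is therefore a closed geodesic of $M$. Letting $A'\to A$ gives $l(M)\leq\sqrt{2A}$, which is stronger than both claims.
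\end{proof}

\end{document}
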